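\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\renewcommand{\b}{\bullet}
\newcommand{\Proof}{\noindent{\bf Proof.\ }}
\newcommand{\QED}{\qed\bigskip}

\begin{document}
\title{Cyclic polytopes and little $n$-cubes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
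We prove a form of Deligne's conjecture in every dimension: the deformation
complex of any solution of the $(n+2)$-gon equation is an $E_n$ algebra. The
proof rests on a recognition principle for totalizations, in which the little
$n$-cubes are replaced by upper envelopes of polynomials of degree $n$. The
results also hold for spaces and spectra.
\end{abstract}

\section{Introduction.}

An $E_n$ algebra is an algebra over the little $n$-cubes operad. McClure and
Smith \cite{MS2} found a combinatorial structure on a cosimplicial object, called
a $\Xi^n$-structure, which makes its totalization an $E_n$ algebra. For $n=2$ they
identified it with the structure of an operad with multiplication. This is the
case which gives Deligne's conjecture \cite{MS1}: the complex which governs
deformations of the associative law is an $E_2$ algebra. They expected operads
with multiplication to have a counterpart for $n>2$.

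The associative law compares the two triangulations of a quadrilateral. A cyclic
polytope in $\R^n$ with $n+2$ vertices also has exactly two triangulations, and the
passage between them is a Pachner move. Attach a module $V$ to each
$(n-1)$-simplex and a map
\[
\mu:V^{\otimes\lceil (n+1)/2\rceil}\to V^{\otimes\lfloor (n+1)/2\rfloor}
\]
to each $n$-simplex. The requirement that both triangulations give the same
composite is the {\it $(n+2)$-gon equation} \cite{DM}. For $n=3$ it is the
pentagon equation, of which every bialgebra gives a solution. For $n=4$ it is
the equation of the 3--3 move in four-dimensional state sums \cite{Ka}.

In Section \ref{s2} we attach to each solution a cochain complex $C^*(V,\mu)$. Its
$(n-1)$-cocycles are the derivations of $\mu$, and its $n$-cocycles are the
first-order deformations. For $n=2$ it agrees with the Hochschild complex in
positive degrees.

\begin{theorem}\label{main}
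Let $n\geq 2$, let $V$ be a module over a commutative ring $R$, and let $\mu$ be a
solution of the $(n+2)$-gon equation.

{\rm (a)} $C^*(V,\mu)$ has a natural structure of $E_n$ algebra in the derived
$\infty$-category of $R$. Its binary operations are given by Steenrod's formulas for
$\smallsmile_0,\ldots,\smallsmile_{n-1}$, with gluing of polytopes in place of
multiplication.

{\rm (b)} On $H^{n-1}$ the Browder bracket is, up to sign, the commutator of
derivations.

{\rm (c)} If $\nu$ is an $n$-cocycle, the obstruction to extending $\mu+t\nu$ to a
solution modulo $t^3$ is the class of $\pm\,\nu\smallsmile_{n-1}\nu$, and twice this
class is $\pm[\nu,\nu]$.
\end{theorem}

No invertibility, unit or finiteness is assumed. Part (b) shows that in general
the structure does not extend to $E_{n+1}$ (Remark \ref{sharp}). Theorem
\ref{general} gives the version for spaces and spectra.

The starting point is a geometric reading of \cite{MS2}. Place a totally ordered
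set on the curve $(x,x^2,\ldots,x^n)$. A family of disjoint subsets has complexity
at most $n$ exactly when their convex hulls are pairwise disjoint. To turn
such a family into an operation on $C^*(V,\mu)$ one would have to fill the space
between the hulls with simplices, uniquely up to Pachner moves, and there is no
evident way to do this. We therefore use fewer families: those which are cut out
by the upper envelope of a tuple of polynomials of degree at most $n$. These have
fillings parametrized by a convex set, and we show that there are still enough
of them to detect $E_n$.

Higher forms of Deligne's conjecture are known for centers of $E_{n-1}$ algebras
\cite[Section 5.3]{HA}, and $E_3$ structures have been constructed on the
deformation complexes of bialgebras \cite{GY} and of tensor categories \cite{BD}.
The work closest to ours in method is that of Kapranov, Kontsevich and Soibelman
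\cite{KKS}, who build $L_\infty$ algebras from regular subdivisions of polytopes in
$\R^n$ and point out the analogy with $E_n$ algebras. The use of cyclic polytopes as
pasting schemes goes back to \cite{KV}, and Proposition \ref{coherence} is a variant
of Rambau's theorem that their triangulations are connected by flips \cite{Ra}.
Configuration spaces are used to parametrize upper envelopes in the
equipartition theorems of \cite{KHA} and \cite{BZ}, and Proposition \ref{conf} is
modeled on that idea.

Two things are not proved here. We do not obtain an equivalence between
$\Xi^n$-structures and a more familiar structure, as \cite{MS2} does for $n=2$, so
the strongest form of the question raised there is not answered. Also, we
identify only the first obstruction to deformations in terms of the $E_n$ structure.

\begin{remark}\label{conv}
We fix $n\geq 2$ and the following conventions.

(a) An {\it ordered set} is a nonempty finite totally ordered set, and
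$[m]=\{0,\ldots,m\}$. A {\it semicosimplicial} object $X^\b$ is a functor on ordered
sets and order-preserving injections. $\Tot(X^\b)$ is the object of natural maps
$\Delta^S\to X^S$.

(b) Our objects are spaces, orthogonal spectra, or modules over the orthogonal
ring spectrum $HR$. We write formulas with elements and Cartesian products; in
the stable cases the products are smash products. In each case the passage to the
underlying $\infty$-category is lax symmetric monoidal \cite[Theorem A.7]{NS}, and
``$E_n$ algebra'' refers to that $\infty$-category.

(c) An $R$-module is regarded as an $HR$-module through the lax symmetric
monoidal Eilenberg--Mac~Lane functor. For a semicosimplicial $R$-module,
$\Tot(X^\b)$ is then the cochain complex with terms $X^{[m]}$ and differential
$\delta=\sum(-1)^jd^j$.

(d) {\it Polynomial} means real polynomial in one variable of degree at most $n$.
\end{remark}

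Section \ref{s2} defines the complexes. Sections \ref{s3} and \ref{s4} prove the
recognition principle (Theorem \ref{recog}) and do not involve the polygon
equations. Sections \ref{s5} and \ref{s6} verify its hypothesis for our complexes.
Section \ref{s7} computes the binary operations, and Section \ref{s8} gives examples.

\section{The polygon equations and their Hochschild objects.}\label{s2}

We first recall Gale's description of the facets of a cyclic polytope.

\begin{definition}
Let $S$ be an ordered set. An $n$-element subset $F$ is {\it lower} (resp.,
{\it upper}) in $S$ if, for every $v\in S-F$, the number of elements of $F$ greater
than $v$ is even (resp., odd). We write $L(S)$ and $U(S)$ for the sets of lower and
upper subsets.
\end{definition}

If $S\subset\R$ and $q_F(x)=\prod_{a\in F}(x-a)$, then $F$ is lower when $q_F>0$ on $S-F$
and upper when $q_F<0$ on $S-F$. If $|S|=n$ then $L(S)=U(S)=\{S\}$. If $|S|<n$ both
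sets are empty.

Let $V$ be an object of a symmetric monoidal category which is enriched in one
of the categories of Remark \ref{conv}. Put
\begin{equation}\label{X}
X^S=\Hom\bigl(V^{\otimes L(S)},V^{\otimes U(S)}\bigr).
\end{equation}

\begin{definition}
A {\it network} on $S$ is a finite directed graph with free ends and without
directed cycles, in which each edge is named by an $n$-element subset of $S$ and
each vertex by a nonempty subset of $S$. At a vertex named $A$, the incoming and
outgoing edges must be named bijectively by $L(A)$ and $U(A)$. The free incoming and
outgoing ends must be named bijectively by $L(S)$ and $U(S)$.
\end{definition}

A vertex whose name has $n$ elements has one incoming and one outgoing edge, and a
vertex with a smaller name is isolated. A network is a string diagram. If each
vertex named $A$ is labeled by an element of $X^A$, the diagram has a {\it value} in
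$X^S$. A network on $A$ can be substituted for a vertex named $A$, and values are
compatible with substitution.

Let $b\in S$ and let $A=S-\{b\}$ be nonempty. Call $F\subset A$ {\it visible from $b$}
if it is lower in $A$ but not in $S$, or upper in $A$ but not in $S$. By Lemma
\ref{point} below there is a network $N_b$ on $S$ whose vertices are $A$ and the sets
$F\cup\{b\}$ with $F$ visible from $b$.

Consider the case $S=[n+1]$, and write $S_l=S-\{l\}$. The definition gives the
following for $F=S-\{l,l'\}$.
\begin{equation}\label{parity}
\parbox{.82\textwidth}{If $l\not\equiv l'$ mod 2, then $F$ is lower in all three of
$S$, $S_l$, $S_{l'}$ or upper in all three. If $l\equiv l'$, then $F$ is lower in one of
$S_l$, $S_{l'}$, upper in the other, and neither in $S$.}
\end{equation}
Thus the vertices of $N_b$ are the $S_l$ with $l\equiv b$. We call the two
possibilities the {\it even} and the {\it odd} network.

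\begin{definition}
An element $\mu\in X^{[n]}$ satisfies the {\it $(n+2)$-gon equation}if the even and the odd network have the same value when every vertex is labeled
by $\mu$.
\end{definition}

Given a solution $\mu$, define $d^b:X^{S-\{b\}}\to X^S$ by letting $d^bx$ be the value of
$N_b$ with the label $x$ at $S-\{b\}$ and the label $\mu$ at all other vertices.

\begin{theorem}\label{general}
The maps $d^b$ make $X^\b$ a semicosimplicial object, and $\Tot(X^\b)$ has a natural
$E_n$ structure.
\end{theorem}

This will be proved in Section \ref{s6}. When $V$ is an $R$-module we write
$C^*(V,\mu)$ for $\Tot(X^\b)$. For $x\in X^{[n-1]}=\End(V)$, the element $\pm\delta x$ is
the sum of the ways of applying $x$ to an output of $\mu$, minus the sum of the ways
of applying it to an input. For $\nu\in X^{[n]}$, the equation $\delta\nu=0$ is the
linearization of the $(n+2)$-gon equation at $\mu$.

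\section{A colored operad built from envelopes.}\label{s3}

\begin{definition}
A tuple $P=(P_1,\ldots,P_k)$ of polynomials {\it separates} a family
$A_\b=(A_1,\ldots,A_k)$ of nonempty compact subsets of $\R$ if $P_i>P_j$ on $A_i$ for all
$j\neq i$. The family is {\it separable} if some tuple separates it. We allow $k=0$.
\end{definition}

Suppose that $(P_i)$ separates $(A_i)$, and that for each $i$ the tuple $(P_{ij})_j$
separates a family of subsets $A_{ij}\subset A_i$. Then the polynomials
$P_i+\epsilon P_{ij}$ separate the whole family $(A_{ij})$ for small $\epsilon>0$. So the
following definition makes sense.

\begin{definition}
A {\it region} is a nonempty finite union of compact intervals of positive length.
Let $\K_n$ be the colored operad whose colors are the regions, with one operation
$(J_1,\ldots,J_k)\to J$ if $J_\b$ is a separable family of subsets of $J$, and with none
otherwise. A $\K_n$-algebra is {\it locally constant} if every unary operation acts
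by an equivalence.
\end{definition}

Let $D(J)\subset\R^n$ be the interior of the convex hull of
$\{(x,\ldots,x^n)\mid x\in J\}$. It is an open disk. A polynomial can be regarded as an
affine function on $\R^n$, so a separable family gives disjoint disks. Thus $D$ maps
$\K_n$ to the colored operad of disks in $\R^n$, and that operad maps to $E_n$
\cite[Section 5.4.5]{HA}.

\begin{theorem}\label{local}
In any symmetric monoidal $\infty$-category, restriction along $\K_n\to E_n$ is an
equivalence from $E_n$ algebras to locally constant $\K_n$-algebras.
\end{theorem}

Let $\F_k(J)$ be the set of separable $k$-tuples of regions in $J$, ordered by
inclusion. The key step is the next result.

\begin{proposition}\label{conf}
The map $\hocolim_{\F_k(J)}\prod_i D(J_i)\to\Conf_k(D(J))$ is a weak equivalence.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{local}.\ }
We use Lurie's criterion \cite[Corollary 2.3.3.16 and Theorem 2.3.3.23]{HA}. It says
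that a map from a colored operad to $E_n$ has the stated property provided that its
category of colors is weakly contractible and that, for each color $J$ and each $k$,
the category of $k$-ary operations with target $J$ maps to $E_n(k)$ by a weak
equivalence. Our poset of colors is directed. The second condition is Proposition
\ref{conf}; the map is identified with the one in that proposition exactly as for
the operad of all disks in the proof of \cite[Theorem 5.4.5.9]{HA}.
\QED

Write a tuple of polynomials as $P=(a,c)$, where $c\in\R^k$ lists the constant terms
and $a\in(\R^n)^k$ lists the other coefficients. Let $Y_k(J)$ be the open set of tuples
in which each $P_i$ is strictly larger than all the others at some point of $J$. For
such a tuple the vectors $a_i$ are distinct.

\begin{lemma}\label{tropical}
The projection $Y_k(J)\to\Conf_k(\R^n)$ has a section onto which $Y_k(J)$ deformation
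retracts fiberwise.
\end{lemma}

\Proof
We first show by induction on $k$ that the fibers are nonempty. The case $k\leq1$ is
clear. Suppose the constants have been chosen so that
$(P_1,\ldots,P_{k-1})\in Y_{k-1}(J)$, and let $M=\max_{i<k}P_i$. Choose $c_k$ so that the
minimum of $M-P_k$ on $J$ is $0$. This minimum is attained at only finitely many
points, since no $P_i-P_k$ is constant. Each $P_i$ with $i<k$ is the strict maximum of
$P_1,\ldots,P_{k-1}$ on an infinite subset of $J$, and hence at some point where $M>P_k$.
A small increase of $c_k$ now gives a point of $Y_k(J)$.

Each fiber is closed under adding the same number to all coordinates of $c$. It is
also closed under the coordinatewise minimum of two points $c$, $c'$. Indeed, if
$c_i\leq c'_i$, then passing from $c$ to $\min(c,c')$ leaves $P_i$ unchanged and does not
raise any other $P_j$.

Since $Y_k(J)$ is open, there is a locally finite partition of unity $\{\phi_\alpha\}$ on
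$\Conf_k(\R^n)$ and there are vectors $c^\alpha$ with $(a,c^\alpha)\in Y_k(J)$ whenever
$\phi_\alpha(a)>0$. Put $-\log0=\infty$. Then
\[
\sigma(a)=\min_\alpha\bigl(c^\alpha-\log\phi_\alpha(a)\bigr)
\]
is a continuous section, and $\min\bigl(c-\log(1-t),\,\sigma(a)-\log t\bigr)$ for $0\leq t\leq 1$
is the deformation.
\QED

\noindent{\bf Proof of Proposition \ref{conf}.\ }
Let $Y(J_\b)\subset Y_k(J)$ be the set of tuples which separate $J_\b$. It is open,
convex and nonempty, and it shrinks as $J_\b$ grows. For each $P\in Y_k(J)$, the families
which $P$ separates form a nonempty poset closed under finite unions, and such a
poset is contractible. By \cite[Theorem A.3.1]{HA}, a diagram of open subsets has the
whole space as its homotopy colimit if the subdiagram of sets containing any
given point has a weakly contractible index category. Together with Lemma
\ref{tropical} this gives weak equivalences
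\begin{equation}\label{nerve}
\hocolim_{\F_k(J)^{\rm op}}Y(J_\b)\to Y_k(J)\to\Conf_k(\R^n).
\end{equation}

To compare \eqref{nerve} with the map in the statement, consider the poset of pairs
$J_\b\leq J'_\b$ in $\F_k(J)$, in which a pair is followed by the pairs nested inside it.
Its projections to $\F_k(J)$ and $\F_k(J)^{\rm op}$ are weak equivalences. Let $H$ be the
homotopy colimit over this poset of the contractible spaces
$\prod D(J_i)\times Y(J'_\b)$. Then $H$ maps by weak equivalences to both of the previous
homotopy colimits.

Let $(y,P)$ be a point of $\prod D(J_i)\times Y(J'_\b)$. The affine function $P_i-P_j$ is
positive at $y_i$ and negative at $y_j$, so
\[
\langle a_i-a_j,\,y_i-y_j\rangle>0 .
\]
Hence the segment from $y$ to $a$ lies in $\Conf_k(\R^n)$, and the two maps from $H$ to
$\Conf_k(\R^n)$ are homotopic. Finally, $\Conf_k(D(J))\to\Conf_k(\R^n)$ is an equivalence.
\QED

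\begin{remark}\label{half}
Let $O\subset(\R^n)^k$ be open and convex. Apply the proof of \eqref{nerve} to the
tuples with $a\in O$. It shows that the families in $J$ which can be separated by such
a tuple form a poset weakly equivalent to $O\cap\Conf_k(\R^n)$. Nothing in this
section has used the assumption $n\geq2$, so this also holds for $n=1$.
\end{remark}

\section{A condition which makes $\Tot(X^\b)$ an $E_n$ algebra.}\label{s4}

In this section $X^\b$ is any semicosimplicial object. In the operation $x\circ_iy$ on
Hochschild cochains, the polygons which carry $x$ and $y$ have two vertices in common.
We describe such an operation by pulling the common vertices apart and recording a
map $h$ which identifies them again.

\begin{definition}\label{gluing}
A {\it gluing structure} on $X^\b$ consists of a map
\[
[A_\b\subset T]_h:X^{h(A_1)}\times\cdots\times X^{h(A_k)}\to X^{h(T)}
\]
for each nonempty finite $T\subset\R$, each separable family $A_\b$ of subsets of $T$, and
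each weakly increasing map $h$ from $T$ to an ordered set. It should depend only on
the partition of $T$ into the fibers of $h$. We require the following.

(a) The maps are compatible with permutations of $1,\ldots,k$.

(b) For $k=1$, the map $[A\subset T]_h$ is induced by the inclusion $h(A)\subset h(T)$.

(c) If $A_{i\b}$ is a separable family in $A_i$ for each $i$, then
\[
[A_{\b\b}\subset T]_h=[A_\b\subset T]_h\circ\textstyle\prod_i[A_{i\b}\subset A_i]_h .
\]
\end{definition}

\begin{theorem}\label{recog}
If $X^\b$ has a gluing structure then $\Tot(X^\b)$ is an $E_n$ algebra. The structure is
natural for maps which preserve gluing structures.
\end{theorem}

\Proof
By Theorem \ref{local} it suffices to construct a locally constant $\K_n$-algebra whose
value at every region is $\Tot(X^\b)$.

Let $J$ be a region and let $|\cdot|$ denote length. A point $u\in\Delta^S$ determines a
weakly increasing map $h_u:J\to S$, unique away from finitely many points, with
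$|h_u^{-1}(s)|=u_s|J|$ for all $s$. Given $J_\b\in\F_k(J)$, define $u^i\in\Delta^S$ by
\[
u^i_s=|h_u^{-1}(s)\cap J_i|\,/\,|J_i| ,
\]
and let $B_i(u)\subset S$ be its support. The map $u\mapsto u^i$ is continuous and
piecewise linear.

Choose a finite set $T\subset J$ which avoids the jumps of $h_u$ and the endpoints of the
components of $J$. Take it large enough that $h_u(T)$ is the support of $u$ and
$h_u(A_i)=B_i(u)$, where $A_i=T\cap J_i$. Let
\[
g_u:X^{B_1(u)}\times\cdots\times X^{B_k(u)}\to X^S
\]
be $[A_\b\subset T]_{h_u}$ followed by the map induced by $h_u(T)\subset S$.

If $T\subset T'$ and $A'_i=T'\cap J_i$, then condition (c) gives
\begin{equation}\label{enlarge}
[T\subset T']_h\circ[A_\b\subset T]_h=[A'_\b\subset T']_h\circ\textstyle\prod_i[A_i\subset A'_i]_h .
\end{equation}
With (b), this shows that $g_u$ is independent of $T$. If $u'$ is close to $u$ then $h_{u'}$
agrees with $h_u$ on $T$. So \eqref{enlarge} also shows that
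\begin{equation}\label{near}
\parbox{.82\textwidth}{for $u'$ near $u$ we have $B_i(u)\subset B_i(u')$, and $g_u$ is the
composite of $g_{u'}$ with the maps induced by these inclusions.}
\end{equation}

For $x_1,\ldots,x_k\in\Tot(X^\b)$ we now put
\begin{equation}\label{action}
\theta(x_1,\ldots,x_k)(u)=g_u\bigl(x_1(u^1),\ldots,x_k(u^k)\bigr),
\end{equation}
where $u^i$ is regarded as a point of $\Delta^{B_i(u)}$.

To see that this is continuous, divide $\Delta^S$ into finitely many relatively open
convex cells on which all the $B_i$ are constant. By \eqref{near}, $g_u$ is a single map
$g$ on each cell. By \eqref{near} and the naturality of the $x_i$, the formula
$g(x_1(u^1),\ldots,x_k(u^k))$ remains valid on the closure of the cell. So $\theta$ is
obtained by gluing maps defined on finitely many closed cells. It is natural for
injections of $S$, and therefore takes values in $\Tot(X^\b)$.

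The map $h_{u^i}$ on $J_i$ is the restriction of $h_u$. So conditions (a), (b) and (c)
imply that the maps $\theta$ form a $\K_n$-algebra. When $k=1$ we have
$\theta(x)(u)=x(u^1)$, and $x((1-t)u^1+tu)$ is a homotopy from $\theta$ to the identity. Thus
the algebra is locally constant.
\QED

\section{The network of a height function.}\label{s5}

We now translate some standard facts about regular subdivisions \cite{DRS} into the
language of networks. The proofs are short, so we include them.

Let $T\subset\R$ be finite and nonempty, and let $w:T\to\R$. A {\it contact set} of $w$ is
a set of the form $\{v\in T\mid P(v)=w(v)\}$, where $P$ is a polynomial with $P\leq w$ on
$T$. A {\it cell} is a contact set with more than $n$ elements. A cell determines its
polynomial, and we call the coefficient of $x^n$ the {\it level} of the cell.

\begin{lemma}\label{net}
There is a network $N(w)$ on $T$ whose vertices are the cells of $w$ and whose edges
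are the contact sets with $n$ elements. Its edges have distinct names, so it is
determined by its set of vertices.
\end{lemma}

\Proof
Let $F\subset T$ have $n$ elements. The polynomials which agree with $w$ on $F$ are
$r+\lambda q_F$ for $\lambda\in\R$, where $r$ is fixed and has degree less than $n$. Let $I_F$
be the set of $\lambda$ for which $r+\lambda q_F<w$ on $T-F$. It is an open interval, and
it is nonempty exactly when $F$ is a contact set. The points where $q_F>0$ bound $I_F$
from above, and those where $q_F<0$ bound it from below.

Suppose $I_F$ is nonempty. It is unbounded below exactly when $F\in L(T)$. Otherwise
its lower endpoint is the level of a cell $A$ with $F\in U(A)$, and we let the edge $F$
start at $A$. Similarly, either $F\in U(T)$, or the upper endpoint is the level of a cell
$A$ with $F\in L(A)$, and we let the edge end there.

Conversely, if $F$ is in $L(T)$ or $U(T)$ then $I_F$ is nonempty. If $A$ is a cell with
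polynomial $P$ and $F\in L(A)$, then $P-\epsilon q_F$ has contact set $F$ for small
$\epsilon>0$, so $F$ is an edge which ends at $A$. For $F\in U(A)$ use $P+\epsilon q_F$. There
are no directed cycles, because the level increases along edges.
\QED

\begin{lemma}\label{refine}
Let $w,w':T\to\R$ and let $\epsilon>0$ be sufficiently small.

{\rm (a)} If $A$ is a contact set of $w$, then every contact set of $w'|_A$ is a contact
set of $w+\epsilon w'$.

{\rm (b)} $N(w+\epsilon w')$ is obtained from $N(w)$ by substituting $N(w'|_A)$ for each
vertex $A$.
\end{lemma}

\Proof
For (a), use $P+\epsilon P'$, where $P$ and $P'$ define the two given contact sets.

For (b), choose $n+1$ points in a cell of $w+\epsilon w'$, and let $P$ and $P'$ interpolate
$w$ and $w'$ at these points. Then $P+\epsilon P'\leq w+\epsilon w'$. There are only finitely
many possible pairs $(P,P')$. So for small $\epsilon$ we have $P\leq w$, and $P'\leq w'$ on the
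cell $A$ of $P$, and the given cell is a cell of $w'|_A$. Together with (a), this shows
that the two networks have the same vertices. By Lemma \ref{net} there is only one
way to join the ends of edges according to their names.
\QED

If $A$ is a nonempty contact set with at most $n$ elements, we can {\it mark} it by
adding a vertex named $A$ to $N(w)$. This vertex is placed on the edge $A$ if $|A|=n$,
and is isolated otherwise. Let $1_b$ be the characteristic function of $\{b\}$.

\begin{lemma}\label{point}
Let $b\in T$ and let $A=T-\{b\}$ be nonempty. Then $A$ is a contact set of $1_b$, and the
cells other than $A$ are the sets $F\cup\{b\}$ with $F$ visible from $b$.
\end{lemma}

\Proof
The zero polynomial has contact set $A$. Any other polynomial has at most $n$ zeros.
So any other cell has the form $F\cup\{b\}$ with $|F|=n$, and its polynomial is
$q_F/q_F(b)$. This polynomial is negative on $A-F$ exactly when $F$ is visible from $b$.
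\QED

The network $N_b$ of Section \ref{s2} is $N(1_b)$, with $A$ marked if it is not a cell.
It depends only on the order of $T$.

Next we consider the effect of identifying points.

\begin{lemma}\label{gale}
Let $h:A\to B$ be a weakly increasing surjection of ordered sets. Then $F\mapsto h(F)$
is a bijection from the set of $F\in L(A)$ on which $h$ is injective to $L(B)$. The same
holds for $U$.
\end{lemma}

\Proof
Let $G\subset B$ have $n$ elements, and let $F$ consist of one point $f_g$ over each
$g\in G$. For $v\in A$ with $h(v)\notin G$, the parity condition for $F$ at $v$ is the parity
condition for $G$ at $h(v)$.

Now let $h(v)=g\in G$, and let $c$ be the number of elements of $G$ greater than $g$. The
number of elements of $F$ greater than $v$ is $c$ if $v>f_g$, and $c+1$ if $v<f_g$. So the
conditions over $g$ hold for exactly one choice of $f_g$. This choice is the least point
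of $h^{-1}(g)$ if $c$ has the required parity, and the greatest point otherwise.
\QED

Given a network $N$ on $T$ and a weakly increasing map $h$ on $T$, delete the edges on
whose names $h$ is not injective, and apply $h$ to all remaining names. By Lemma
\ref{gale} the result is a network $h_*N$ on $h(T)$. This operation commutes with
substitution.

\begin{lemma}\label{degenerate}
Let $A=T-\{b\}$ and suppose $h(A)=h(T)$. Then every vertex of $h_*N_b$, except the one
which comes from $A$, has a name with at most $n$ elements. If these vertices are
labeled by identity maps and the remaining vertex is labeled by $x$, the value is $x$.
\end{lemma}

\Proof
There is a point $a$ adjacent to $b$ in $T$ with $h(a)=h(b)$. If $F\subset A$ does not contain
$a$, then $q_F(a)$ and $q_F(b)$ have the same sign, so $F$ is not visible from $b$. Hence $h$
is not injective on any vertex $F\cup\{b\}$. Erasing the vertices labeled by identities
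leaves a network on $h(T)$ with a single vertex, named $h(T)$. Its value is its label.
\QED

\section{Proof of Theorem \ref{general}.}\label{s6}

Let $X^\b$ be given by \eqref{X} and let $\mu$ be a solution of the $(n+2)$-gon equation.
We will construct a gluing structure. The first step extends $\mu$ to larger
polytopes, just as an associative product extends to any number of factors.

\begin{proposition}\label{coherence}
There are elements $\mu_S\in X^S$, depending only on $|S|$, with the following properties.

{\rm (a)} $\mu_S$ is the identity if $|S|\leq n$, and is $\mu$ if $|S|=n+1$.

{\rm (b)} For all $T$, $h$ and $w$, the value of $h_*N(w)$ with the label $\mu_{h(A)}$ at each
cell $A$ is $\mu_{h(T)}$.
\end{proposition}

\Proof
We prove (b) by induction on $|T|$, defining $\mu_S$ for $|S|=|T|$ at the same time. If $w$
is the restriction of a polynomial, then $N(w)$ has no vertex other than $T$ and there
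is nothing to prove. This covers the case $|T|\leq n+1$.

Let $|T|\geq n+2$, and let $W$ be the set of functions on $T$ which are not restrictions
of polynomials. For $w\in W$ all cells are proper subsets of $T$, so the value $v(w)$ in
(b) is defined. By Lemma \ref{refine}(b) and the inductive hypothesis,
$v(w+\epsilon w')=v(w)$ for every $w'$ and all small $\epsilon>0$. Hence $v$ is constant on
every segment in $W$.

Now $W$ is the complement of a linear subspace of codimension $|T|-n-1$. So $v$ is
constant if $|T|\geq n+3$. If $|T|=n+2$, then $W$ is the union of two half-spaces, on each
of which $N(w)$ is constant. For adjacent points $a$ and $b$ the functions $1_a$ and $1_b$
give the even and the odd network, so they lie in different half-spaces.

Suppose $h$ is injective. If $|T|=n+2$, the two values of $v$ agree by the polygon
equation. So $v$ is constant in all cases, and we define $\mu_{h(T)}$ to be its value. This
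depends only on $|T|$, since it can be computed from $N_b$.

Suppose $h$ is not injective, and choose adjacent points $a$ and $b$ with $h(a)=h(b)$. By
Lemma \ref{degenerate}, $v(1_a)=v(1_b)=\mu_{h(T)}$. Hence $v=\mu_{h(T)}$ on all of $W$.
\QED

Now let $A_\b$ be a separable family in $T$. Call $w:T\to\R$ {\it adapted} to $A_\b$ if each
$A_i$ is a contact set of $w$. Adapted functions form a convex set. They exist: if $P$
separates $A_\b$, let $w$ be $P_i$ on $A_i$ and very large on the rest of $T$.

For adapted $w$, let $N(w,A_\b)$ be $N(w)$ with all those $A_i$ marked which are not cells.
Define
\[
[A_\b\subset T]_h(x_1,\ldots,x_k)
\]
to be the value of $h_*N(w,A_\b)$ with the label $x_i$ at $A_i$ and the label $\mu_{h(B)}$ at
every other cell $B$.

\begin{lemma}
This value does not depend on $w$.
\end{lemma}

\Proof
Let $w'$ be a difference of two adapted functions. Its restriction to each $A_i$ is a
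polynomial. By Lemma \ref{refine}, passing from an adapted $w$ to $w+\epsilon w'$ keeps the
vertices $A_i$ and substitutes a network for each other cell. By Proposition
\ref{coherence}(b) the value does not change. So the value is constant along each
segment of adapted functions.
\QED

It remains to check the three conditions of Definition \ref{gluing}. Condition (a) is
clear.

For (c), let $w$ be adapted to $A_\b$, and let $w_i:A_i\to\R$ be adapted to $A_{i\b}$. The $A_i$
are disjoint, so there is a function $w'$ on $T$ which extends all the $w_i$. By Lemma
\ref{refine}(a), $w+\epsilon w'$ is adapted to $A_{\b\b}$. By Lemma \ref{refine}(b), the network
$N(w+\epsilon w',A_{\b\b})$ is obtained from $N(w,A_\b)$ by substituting $N(w_i,A_{i\b})$ for $A_i$
and $N(w'|_B)$ for every other cell $B$. (No edge carries two marks, because the $A_{ij}$
are disjoint.) The substitutions of the second kind do not affect the value, by
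Proposition \ref{coherence}(b). This proves (c).

For (b), first let $T=A\cup\{b\}$, so that we may take $w=1_b$. If $h$ is injective then
$[A\subset T]_h=d^{h(b)}$ by definition. Condition (c) now shows that the maps $d^b$
satisfy the semicosimplicial identities.

If $h(b)\in h(A)$, then $[A\subset T]_h$ is the identity by Lemma \ref{degenerate}. By (c),
the same holds for any $A\subset T$ with $h(A)=h(T)$.

In general, choose $A'\subset A$ and $A'\subset T'\subset T$ which $h$ maps bijectively onto $h(A)$
and $h(T)$. Then (c) and the previous case give
\[
[A\subset T]_h=[A'\subset T]_h=[A'\subset T']_h ,
\]
and the last map is a composite of cofaces. This proves (b).

Theorem \ref{general} now follows from Theorem \ref{recog}.
\QED

\section{The binary operations.}\label{s7}

In this section we complete the proof of Theorem \ref{main}. We begin by showing that,
in arity two, the structure of Theorem \ref{recog} is given by the same formulas as
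the structure of \cite{MS2}.

We recall what we need from \cite[Sections 12 and 13]{MS2}. Consider triples
$(f,T,h)$, where $T$ is an ordered set, $h:T\to S$ is weakly increasing, and
$f:T\to\{1,2\}$ is a surjection which changes value at most $n$ times. The space $Z^S$ is
the colimit of the products $\Delta^{f^{-1}(1)}\times\Delta^{f^{-1}(2)}$ over these triples. The
space $Z^{[0]}$ is a regular CW sphere of dimension $n-1$, with one $i$-cell for each of
the two alternating words of length $i+2$. There is an isomorphism of cosimplicial
spaces
\begin{equation}\label{prism}
Z^{[0]}\times\Delta^\b\cong Z^\b .
\end{equation}
To describe it, regard a point of an $i$-cell as a division of $[0,1]$ by $i+1$ points into
intervals of alternating colors 1 and 2, each color having total length $\frac12$.
Regard a point of $\Delta^S$ as a second division of $[0,1]$. The pieces of the common
refinement form $T$, their colors give $f$, and their doubled lengths give the
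coordinates. The space $\D_n(2)$ of cosimplicial maps $\Delta^\b\to Z^\b$ deformation retracts
to $Z^{[0]}$ by \eqref{prism}.

Let $X^\b$ have a gluing structure. Two disjoint finite subsets of $\R$ are separable
exactly when they alternate at most $n$ times. So after choosing positions for $T$ in
$\R$, a triple $(f,T,h)$ gives a map
\[
[f,h]:X^{hf^{-1}(1)}\times X^{hf^{-1}(2)}\to X^S .
\]
By \eqref{enlarge}, this map does not change if we add a point next to a given one with
the same values of $f$ and $h$. It follows that it does not depend on the positions. It
also follows that the formula $[f,h]\bigl(x_1(h_*v_1),x_2(h_*v_2)\bigr)$, for
$v_j\in\Delta^{f^{-1}(j)}$, defines a map
\begin{equation}\label{pairing}
Z^S\times\Tot(X^\b)\times\Tot(X^\b)\to X^S .
\end{equation}
Thus $\D_n(2)$ parametrizes binary operations on $\Tot(X^\b)$.

\begin{proposition}\label{binary}
There is a $\Sigma_2$-equivalence $E_n(2)\simeq\D_n(2)$ under which these are the binary
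operations of Theorem \ref{recog}.
\end{proposition}

\Proof
Let $\Prob(J)$ be the convex set of probability densities on a region $J$, with the $L^1$
topology. For $m\in\Prob(J)$ and $u\in\Delta^S$, let $u^m\in\Delta^S$ be the image of $m$ under
$h_u$. The formula $(m,x)\mapsto(u\mapsto x(u^m))$ gives an equivalence from
$\Prob(J)\times\Tot(X^\b)$ to the value of our $\K_n$-algebra at $J$, and it is natural in $J$.
For $J=[0,1]$ it is homotopic to the projection, by convexity.

So the binary operations of Theorem \ref{recog} are parametrized by
\[
M=\hocolim_{\F_2([0,1])}\Prob(J_1)\times\Prob(J_2)\simeq E_n(2),
\]
and they are given by \eqref{action} with $u^{m_i}$ in place of $u^i$.

A pair $(m_1,m_2)$ defines a point of $\D_n(2)$. This point sends $u$ to the point of $Z^S$
for which $T$ is the set of components of the sets $J_i\cap h_u^{-1}(s)$, with their masses
as coordinates. We obtain a $\Sigma_2$-map $M\to\D_n(2)$ which is compatible with the
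operations.

It remains to show that $M\to\D_n(2)\to Z^{[0]}$ is an equivalence. This map takes
$\Prob(J_1)\times\Prob(J_2)$ into the closed cell whose word records how $J_1$ and $J_2$
alternate. By Quillen's Theorem A, it suffices to show that the pairs whose word is
a subword of a given alternating word of length $l+1$ form a contractible poset.
These are the pairs which can be separated by polynomials of degree at most $l$ such
that the coefficient of $x^l$ in $P_1-P_2$ is nonzero and has a prescribed sign. This
poset is contractible by Remark \ref{half}, with $l$ in place of $n$.
\QED

Now let $X^\b$ be a semicosimplicial $R$-module with a gluing structure. On each cell
of $Z^S$, the pairing \eqref{pairing} evaluates $x_1$ and $x_2$ along a product of simplicial
maps. So the operations can be computed on cellular chains.

Let $e_i$ be the $i$-cell of $Z^{[0]}$ whose word begins with 1. For cochains $x$ and $y$ of
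degrees $a$ and $b$, it gives the operation
\begin{equation}\label{cup}
x\smallsmile_iy=\sum\pm[f,h](x,y)\in X^S,\qquad S=[a+b-i].
\end{equation}
The sum runs over those top cells of $e_i\times\Delta^S$, subdivided by \eqref{prism}, in which
the two colors have $a+1$ and $b+1$ pieces and $h$ is injective on each color. The sign
compares the orientations of $e_i\times\Delta^S$ and $\Delta^{[a]}\times\Delta^{[b]}$. These are
Steenrod's formulas \cite{St}, and this completes the proof of Theorem \ref{main}(a).

The transposition $\tau$ acts freely on the sphere $Z^{[0]}$, so it has degree $(-1)^n$.
The fundamental cycle is therefore $e_{n-1}+(-1)^n\tau e_{n-1}$. Hence the Browder bracket
is given, up to a sign which depends only on $n$, $a$ and $b$, by
\begin{equation}\label{bracket}
[x,y]=x\smallsmile_{n-1}y+(-1)^{n+ab}\,y\smallsmile_{n-1}x .
\end{equation}

\noindent{\bf Proof of Theorem \ref{main}(b).\ }
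Let $a=b=i=n-1$, so that $|S|=n$. Each of the $n$ intervals indexed by $S$ must contain
both colors, so it contains exactly one of the $n$ color changes. Thus \eqref{cup} has
a single term.

A network on a set with $n$ elements consists of one directed path, together with
isolated vertices. In our network all labels are identities except $x$ and $y$, which lie
on the path. So $x\smallsmile_{n-1}y$ is $\pm xy$ for all $x$ and $y$, or $\pm yx$ for all $x$ and $y$.
By \eqref{bracket}, $[x,y]=\pm(xy-yx)$.
\QED

\noindent{\bf Proof of Theorem \ref{main}(c).\ }
Let $a=b=n$ and $i=n-1$, so that $S=[n+1]$. In a term of \eqref{cup}, the color 1 is
missing from one interval $j\in S$, and the color 2 is missing from another interval $l$.
Each of the remaining $n$ intervals contains exactly one color change. The first
color is 1, so this is possible exactly when $j<l$ and both are odd, or $l<j$ and both
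are even.

We first identify $[f,h](x,y)$. It is the value of a network on $S$ which has vertices
$S_j$ and $S_l$ labeled by $x$ and $y$. Erase the vertices with at most $n$ elements, which
are labeled by identities. Let $c_m$ be the number of vertices named $S_m$, and let $c$ be
the number named $S$. If $m\not\equiv m'$, then \eqref{parity} and a count of the edges
named $S-\{m,m'\}$ give
\[
c_m+c_{m'}+c=1 .
\]
Since $c_j\geq1$, we get $c=0$, and $c_m$ is 1 for $m\equiv j$ and 0 otherwise. So we have the
even or the odd network, with $x$ at $S_j$, with $y$ at $S_l$, and with $\mu$ elsewhere.

Next we find the signs. Up to a factor common to all terms, the sign is the product
of the signs of two permutations. The first moves the color changes past the
division points of $\Delta^S$. A change in the interval $m$ follows $m$ division points, so
this permutation has $\sum_{m\neq j,l}m$ inversions. The parity of this number is the same
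for all terms, because $j\equiv l$.

The second permutation sorts the pieces by color. Its inversions are the pairs in
which a piece of color 2 precedes a piece of color 1. The pieces outside the
intervals $j$ and $l$ form the word $12\,21\,12\cdots$, which is the same for all terms. If $j<l$,
the two remaining pieces contribute $(n-j)+(l-1)+1\equiv n$ inversions. If $l<j$, they
contribute $(n-j+1)+l\equiv n+1$. So the even terms have one sign and the odd terms
have the other.

Consequently $\pm\,\nu\smallsmile_{n-1}\nu$ is the sum of all ways of replacing two labels $\mu$ by
$\nu$ in the even network, minus the corresponding sum for the odd network. Call this
element $o(\nu)$. For $\mu+t\nu+t^2\nu'$, the coefficient of $t^2$ in the polygon equation is
\[
\delta\nu'+o(\nu)=0 .
\]
The cochain $o(\nu)$ is a cocycle: since $e_{n-1}$ has boundary
$\pm(e_{n-2}+(-1)^{n-1}\tau e_{n-2})$, the coboundary of $\nu\smallsmile_{n-1}\nu$ is
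$\pm(1+(-1)^{n-1+n^2})\,\nu\smallsmile_{n-2}\nu=0$. So $\nu'$ exists exactly when the class of
$o(\nu)$ vanishes. Finally, \eqref{bracket} gives $[\nu,\nu]=\pm2\,o(\nu)$.
\QED

\begin{remark}\label{sharp}
Let $R$ be a field, let $V=R^2$, and let $\mu=0$. Then $H^{n-1}$ is $\End(V)$ if $n$ is even,
and $\End(V)$ modulo scalars if $n$ is odd. In both cases the commutator is nonzero.
The Browder bracket vanishes on the restriction of an $E_{n+1}$ algebra, so for no $n$ can
the structure of Theorem \ref{main} be extended in general.
\end{remark}

\section{Examples.}\label{s8}

{\bf Associative algebras.}
For $n=2$, the set $L([m])$ consists of the pairs $\{j-1,j\}$, and $U([m])$ consists of
$\{0,m\}$. So $X^{[m]}=\Hom(V^{\otimes m},V)$ for $m\geq1$, and the $d^j$ are the Hochschild
cofaces. In degree 0 we have $R$ in place of $V$, as is natural for algebras without
unit. Formula \eqref{bracket} is Gerstenhaber's bracket.

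\medskip\noindent{\bf The pentagon equation.}
For $n=3$, index each lower or upper triple by its middle element. Then
$X^{[m]}=\End(V^{\otimes(m-1)})$ for $m\geq1$, and the equation for $\mu\in\End(V\otimes V)$ is
\[
\mu_{23}\,\mu_{13}\,\mu_{12}=\mu_{12}\,\mu_{23}.
\]
Every bialgebra gives a solution, by $\mu(a\otimes b)=\sum ab_{(1)}\otimes b_{(2)}$. Theorem
\ref{main} gives an $E_3$ structure on the deformation complex of every solution,
whether or not it comes from a bialgebra.

\medskip\noindent{\bf Higher Segal sets.}
Let $K$ be a simplicial set with finitely many simplices in each degree. Suppose that
every compatible family of even faces belongs to a unique $(n+1)$-simplex, and that
the same holds for odd faces. These are the lowest of the $n$-Segal conditions
(\cite{DK}, \cite{Po}). Let $V$ be the free $R$-module on $K_{n-1}$. Let the matrix entries of $\mu$
count the $n$-simplices with prescribed lower and upper faces.

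Both sides of the $(n+2)$-gon equation then count the $(n+1)$-simplices with prescribed
faces in $L([n+1])\cup U([n+1])$. So $\mu$ is a solution. For $n=2$ it is the multiplication
of the Hall algebra of $K$ \cite{DK}. In general, Theorem \ref{main} attaches to every such
$n$-Segal set an $E_n$ algebra, which generalizes the Hochschild complex of the Hall algebra.

\begin{thebibliography}{99}

\bibitem{BD} M. Batanin and A. Davydov, Cosimplicial monoids and deformation theory of
tensor categories. J. Noncommut. Geom. 17 (2023).

\bibitem{BZ} P. Blagojevi\'c and G. Ziegler, Convex equipartitions via equivariant
obstruction theory. Israel J. Math. 200 (2014).

\bibitem{DRS} J. De Loera, J. Rambau and F. Santos, Triangulations: structures for
algorithms and applications. Springer, 2010.

\bibitem{DM} A. Dimakis and F. M\"uller-Hoissen, Simplex and polygon equations.
SIGMA 11 (2015), 042.

\bibitem{DK} T. Dyckerhoff and M. Kapranov, Higher Segal spaces. Lecture Notes in
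Mathematics 2244, Springer, 2019.

\bibitem{GY} G. Ginot and S. Yalin, Deformation theory of bialgebras, higher Hochschild
cohomology and formality. arXiv:1606.01504.

\bibitem{KKS} M. Kapranov, M. Kontsevich and Y. Soibelman, Algebra of the infrared and
secondary polytopes. Adv. Math. 300 (2016).

\bibitem{KV} M. Kapranov and V. Voevodsky, Combinatorial-geometric aspects of
polycategory theory: pasting schemes and higher Bruhat orders. Cahiers Topologie
G\'eom. Diff\'erentielle Cat\'eg. 32 (1991).

\bibitem{KHA} R. Karasev, A. Hubard and B. Aronov, Convex equipartitions: the spicy
chicken theorem. Geom. Dedicata 170 (2014).

\bibitem{Ka} R. Kashaev, On realizations of Pachner moves in 4d. J. Knot Theory
Ramifications 24 (2015).

\bibitem{HA} J. Lurie, Higher algebra. Version of September 2017.

\bibitem{MS1} J. E. McClure and J. H. Smith, A solution of Deligne's Hochschild
cohomology conjecture. Contemp. Math. 293 (2002).

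\bibitem{MS2} J. E. McClure and J. H. Smith, Cosimplicial objects and little $n$-cubes. I.
Amer. J. Math. 126 (2004).

\bibitem{NS} T. Nikolaus and P. Scholze, On topological cyclic homology. Acta Math. 221
(2018).

\bibitem{Po} T. Poguntke, Higher Segal structures in algebraic $K$-theory.
arXiv:1709.06510.

\bibitem{Ra} J. Rambau, Triangulations of cyclic polytopes and higher Bruhat orders.
Mathematika 44 (1997).

\bibitem{St} N. E. Steenrod, Products of cocycles and extensions of mappings. Ann. of
Math. 48 (1947).

\end{thebibliography}
\end{document}
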